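\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle_\psi}

\begin{document}
\title[Regularity in rough non-convex domains]{Regularity of stationary solutions to the linearized Boltzmann equation in rough non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the stationary linearized Boltzmann equation with cutoff potential, $-3<\gamma\le1$, and incoming data of H\"older order $\sigma$, in a bounded domain of class $C^{0,\alpha}$. Neither convexity nor curvature is assumed. We prove H\"older estimates of every order below $\min\{\sigma,\frac{\alpha\sigma}{1-\alpha},\alpha,\alpha(3+\gamma)\}$, for the moments at all interior points and for the solution itself away from grazing trajectories. This threshold is optimal if $\gamma\ge-2$ or $\alpha=1$. In a convex domain every order $\sigma<1$ is preserved, for every $\gamma$, with the optimal rate of blow-up at the boundary. The main point is that trajectories which narrowly miss the boundary are rare, however much the boundary oscillates.
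\end{abstract}
\maketitle

\section{Introduction}

Stationary solutions of the Boltzmann equation near a Maxwellian exist in smooth bounded domains, convex or not \cite{EGKM}, but their H\"older theory has been developed in convex ones. For the linearized equation with $0\le\gamma<1$ in a $C^1$ convex domain, Chen \cite{Chen} showed that incoming data of H\"older order $\sigma<\frac12$ give a solution of the same order in the interior. The constant there grows like the power $-3$ of the distance to the boundary. For soft potentials in smooth strictly convex domains, Wu and Wang \cite{WW} reached every order $\mu\le\sigma$ below $\min\{1,3+\gamma\}$, with the power $-2\mu$. For hard potentials and positively curved boundaries, first derivatives were estimated by Chen, Hsia, and Kawagoe \cite{CHK1,CHK2}, and H.~Chen and Kim \cite{CK} obtained H\"older continuous derivatives for hard spheres with diffuse reflection. Sobolev estimates in convex domains can be found in \cite{CCHS,CHKS}.

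Without convexity, discontinuities travel into the domain along grazing trajectories, as shown by Kim \cite{Kim}. The quantitative results known to us concern the time dependent problem with a smooth boundary: the BV bound of Guo, Kim, Tonon, and Trescases \cite{GKTT}, and the H\"older bounds for specular reflection outside a convex obstacle \cite{KL,AL}.

In this paper we remove both convexity and differentiability of the boundary from the theorem of \cite{Chen}, and determine how the H\"older order depends on the roughness of the boundary. The equation is
\begin{equation}\label{SBE}
\zeta\cdot\nabla_xf=L(f)=-\nu(\zeta)f+K(f),\qquad (x,\zeta)\in\Omega\times\R^3 .
\end{equation}
Here $L$ comes from linearizing
\[
Q(F,F)=\int_{\R^3}\int_0^{2\pi}\int_0^{\pi/2}(F'F_*'-FF_*)\,|\zeta_*-\zeta|^\gamma\beta(\theta)\,d\theta\, d\phi\, d\zeta_*
\]
with $F=M+M^{1/2}f$ and $M=\pi^{-3/2}e^{-|\zeta|^2}$. We assume
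\[
-3<\gamma\le1,\qquad 0\le\beta(\theta)\le C\cos\theta\sin\theta,\qquad c_0:=2\pi^{-1/2}\int_0^{\pi/2}\beta\,d\theta>0 .
\]
The collision frequency $\nu(\zeta)=c_0\int e^{-|\eta|^2}|\zeta-\eta|^\gamma d\eta$ is positive and globally Lipschitz, and $K$ is an integral operator in velocity with a symmetric kernel $k$.

The domain $\Omega\subset\R^3$ is bounded, of diameter $R$, and of class $C^{0,\alpha}$ with $0<\alpha\le1$. That is, near each boundary point and after a rotation, it is the region above the graph of a H\"older function of order $\alpha$. Bounded convex domains have $\alpha=1$. Put
\[
d(x)=\operatorname{dist}(x,\R^3\setminus\Omega),\qquad \tau(x,\zeta)=\inf\{s>0: x-s\zeta\notin\Omega\},
\]
and, with $\tau=\tau(x,\zeta)$,
\[
Jg(x,\zeta)=e^{-\nu(\zeta)\tau}g(x-\tau\zeta,\zeta),\qquad Sh(x,\zeta)=\int_0^\tau e^{-\nu(\zeta)s}h(x-s\zeta,\zeta)\,ds .
\]
For $\zeta=0$ we have $\tau=\infty$ and set $Jg=0$. As in \cite{Chen}, a solution of \eqref{SBE} with incoming data $g$ is a function that satisfies, almost everywhere,
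\begin{equation}\label{inteq}
f=Jg+SK(f).
\end{equation}
We write $g\in C^\sigma$ if $g$ is bounded and H\"older continuous of order $\sigma$ in both variables. Such a function extends from any subset of $\R^6$ to all of $\R^6$ with the same norm, and we always use such an extension.

Since $f$ may jump across grazing trajectories, the distance to the boundary has to be measured along the whole backward trajectory. We define
\begin{equation}\label{dstar}
d_*(x,\zeta)=\inf_{0\le s<\tau}\frac{d(x-s\zeta)}{1-s/\tau},\qquad d_*(x,0)=d(x).
\end{equation}
In a convex domain $d_*(x,\zeta)=d(x)$. In a Lipschitz domain $d_*(x,\zeta)>0$ for every $x$ and almost every $\zeta$, and in a $C^1$ domain $d_*$ is bounded below near every non-grazing trajectory; see Proposition \ref{dprop}. For moments we use the notation
\[
\av f(x)=\int_{\R^3}\psi(\eta)f(x,\eta)\,d\eta,\qquad \|\psi\|_*=\int_{\R^3}(1+|\eta|)\big(|\psi|+|\nabla\psi|\big)\,d\eta .
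\]

\begin{thm}\label{main}
Let $-3<\gamma\le1$, $0<\alpha,\sigma\le1$, and $1\le p\le\infty$. Let $\Omega$ be a bounded $C^{0,\alpha}$ domain, let $f\in L^p(\Omega\times\R^3)$ be a solution with incoming data $g\in C^\sigma$, and put $\mathcal N=\|f\|_{L^p}+\|g\|_{C^\sigma}$. Suppose that
\begin{equation}\label{range}
0<\mu<\alpha\min\{1,3+\gamma\},\qquad \mu\le\sigma,\qquad (1-\alpha)\mu\le\alpha\sigma .
\end{equation}
Then, after a change on a null set, $f$ satisfies \eqref{inteq} everywhere, $|f|\le C\mathcal N$, and
\begin{equation}\label{holder}
|f(x,\zeta)-f(y,\xi)|\le C\mathcal N\,d_0^{-\mu/\alpha}\big(|x-y|+|\zeta-\xi|\big)^\mu
\end{equation}
whenever $d_0=\min\{d_*(x,\zeta),d_*(y,\xi)\}>0$. Moreover, for all $x,y\in\Omega$,
\begin{equation}\label{moments}
|\av f(x)-\av f(y)|\le C\mathcal N\|\psi\|_*\min\{d(x),d(y)\}^{-\mu/\alpha}|x-y|^\mu .
\end{equation}
If $\Omega$ is convex and $\sigma<1$, both estimates hold with $\alpha=1$ and $\mu=\sigma$ for every $\gamma\in(-3,1]$. The constant $C$ depends only on $\Omega$, the cross section, and the exponents.
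\end{thm}

The solutions in \cite{Chen} belong to $L^2$. Their data, being H\"older continuous and dominated by an $L^2$ function of velocity, are bounded. Theorem \ref{main} therefore contains that result, and improves $\sigma<\frac12$ to $\sigma<1$ and $d_0^{-3}$ to $d_0^{-\sigma}$. For the linearized equation, it extends the orders of \cite{WW} to all Lipschitz domains and removes the restriction $\mu<3+\gamma$ in convex ones. We do not treat the weakly nonlinear equation, which is included in \cite{WW,CHK2,CK}. When $\alpha<1$, $d_*$ may vanish for many velocities, but \eqref{moments} and the case $\zeta=\xi=0$ of \eqref{holder} still apply at all interior points.

Each condition in \eqref{range} reflects a real obstruction. Let
\[
\mu_*=\min\Big\{\sigma,\ \frac{\alpha\sigma}{1-\alpha},\ \alpha,\ \alpha(3+\gamma)\Big\},
\]
where the second entry is omitted if $\alpha=1$.

\begin{thm}\label{sharp}
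\begin{enumerate}
\item[(i)] Suppose $\gamma\ge-2$ or $\alpha=1$. There are a bounded $C^{0,\alpha}$ domain and a bounded solution with data in $C^\sigma$ for which \eqref{holder} fails for every $\mu>\mu_*$, even with $d_0$ bounded below.
\item[(ii)] If $\gamma>-2$, then \eqref{holder} with $\mu=1$ fails for some Lipschitz domain and some smooth data.
\item[(iii)] For $\alpha=1$, the factor $d_0^{-\mu}$ cannot be replaced by $o(d_0^{-\mu})$, even for a ball and smooth data.
\end{enumerate}
\end{thm}

Thus, for $\gamma>-2$, the order $\sigma\in(0,1]$ is preserved in all Lipschitz domains exactly when $\sigma<1$. The range $\sigma<\frac12$ of \cite{Chen} is preserved in all $C^{0,1/2}$ domains, while for $\alpha<\frac12$ no order is preserved. We leave open the endpoint $\mu=\alpha\min\{1,3+\gamma\}$ in the cases not covered by (ii). For $\alpha<1$ we also do not determine the best power of $d_0$, or the best order when $\gamma<-2$.

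The proof starts from the moments, since $K(f)(\cdot,\zeta)$ is one of them. To compare the moments at two points, we aim trajectories from both at a common target. This is the change of variables of \cite{Chen}, a stationary relative of the Mixture Lemma of Liu and Yu \cite{LY}. In a non-convex domain one trajectory may be blocked while the other is not, and the second then narrowly misses the boundary. Our key observation is that such a trajectory becomes blocked when its velocity is pushed slightly in one of finitely many fixed directions. The near misses therefore occupy a short part of every line in that direction, and no information on the normal is needed. For the term $Jg$, we decompose the data into scales and move the target closer to the boundary as the scale decreases. This produces the order $\alpha\sigma/(1-\alpha)$. A related geometric fact, the Lipschitz dependence of the visible area on the observer among planar polygons, appears in \cite{BCM}.

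Section \ref{secmix} treats the mixing effect and Section \ref{secgeo} the near misses. Section \ref{secbdry} deals with the incoming data and proves \eqref{holder} and \eqref{moments}. In these three sections $f$ is a bounded Borel function that satisfies \eqref{inteq} everywhere. Section \ref{secint} reduces Theorem \ref{main} to that case, and Section \ref{secsharp} proves Theorem \ref{sharp}.

\section{Mixing by collision and transport}\label{secmix}

Let $\nu_0=\min_{|\zeta|\le1}\nu$. Since $\tau\le R/|\zeta|$, for all potentials we have
\begin{equation}\label{damp}
e^{-\nu(\zeta)s}\le e^{\nu_0R}e^{-\nu_0s}\qquad\text{for }0\le s\le\tau(x,\zeta).
\end{equation}
We call $\kappa$ \emph{admissible} if $0<\kappa\le\min\{1,3+\gamma\}$, with $\kappa<1$ when $\gamma=-2$. Put $\omega_\kappa(\delta)=\delta^\kappa$ for $\kappa<1$, and $\omega_1(\delta)=\delta\log(2/\delta)$. To allow $\psi=k(\zeta,\cdot)$ we use the real interpolation norm
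\[
\|\psi\|_{(\kappa)}=\sup_{0<\varrho\le1}\varrho^{-\kappa}\inf_{\psi=\psi_0+\psi_1}\big(\|\psi_0\|_{L^1}+\varrho\|\psi_1\|_*\big).
\]
Then $\|\psi\|_{L^1}\le\|\psi\|_{(\kappa)}\le\|\psi\|_*$. For any seminorm $P$ on $L^1$ and any $\varrho>0$, the definition gives
\begin{equation}\label{interp}
P\le\|\cdot\|_{L^1}\ \text{ and }\ P\le\varrho\|\cdot\|_*\quad\Longrightarrow\quad P\le\min\{1,\varrho\}^\kappa\|\cdot\|_{(\kappa)} .
\end{equation}
Finally, for $\eta\ne0$ and $\epsilon>0$, let
\[
\tau_\epsilon(x,\eta)=\inf\{t\ge0: d(x-t\eta)\le\epsilon\},\qquad \Lambda_\epsilon(x,\eta)=1-\frac{\tau_\epsilon(x,\eta)}{\tau(x,\eta)} .
\]
So $\Lambda_\epsilon$ is the fraction of the trajectory that remains after it first comes within $\epsilon$ of the boundary. It depends on $\eta$ only through its direction. The aim of this section is the following estimate.

\begin{lem}\label{mix}
Let $h=K(f)$, let $\kappa$ be admissible, and let $x,x'\in\Omega$ with $0<\delta=|x-x'|\le1$. Then
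\begin{equation*}\begin{split}
|\av{Sh}(x)-\av{Sh}(x')|\le{}& C\|h\|_\infty\int|\psi(\eta)|\big(\Lambda_\delta(x,\eta)+\Lambda_\delta(x',\eta)\big)d\eta\\
&+C\|f\|_\infty\|\psi\|_{(\kappa)}\,\omega_\kappa(\delta).
\end{split}\end{equation*}
Here $C$ depends on $\Omega$ only through an upper bound for $R$.
\end{lem}

We first need bounds on $k$. Estimates of this kind go back to \cite{Grad,Caf,CH}; see also \cite{WW}. We derive the form that we use.

\begin{prop}\label{kernel}
Let $v=|\zeta-\eta|>0$ and $q=(|\eta|^2-|\zeta|^2)/v$. If $1<b<3$ and $b\ge-\gamma$, then
\begin{equation}\label{kbound}
|k|+|(\nabla_\zeta+\nabla_\eta)k|+\frac{v}{1+|\zeta|}|\nabla_{\zeta,\eta}k|\le Cv^{-b}e^{-(v^2+q^2)/8}.
\end{equation}
Furthermore, there are $c,v_0>0$ such that
\begin{equation}\label{klower}
k(\zeta,\eta)\ge cv^\gamma\qquad\text{for }|\zeta|\le1,\ v\le v_0 .
\end{equation}
\end{prop}

\begin{proof}
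Let $\zeta_\perp$ be the component of $\zeta$ orthogonal to $\eta-\zeta$, and let $m=|\zeta_\perp|$. Grad's formula \cite{Grad} reads
\begin{equation*}\begin{split}
k={}&\frac{e^{-(v^2+q^2)/4}}{\pi^{3/2}v^2}\int_{w\perp\eta-\zeta}e^{-|w+\zeta_\perp|^2}(v^2+|w|^2)^{\gamma/2}\,\frac{\beta(\theta)+\beta(\frac\pi2-\theta)}{\sin\theta}\,dw\\
&-c_0v^\gamma e^{-(|\zeta|^2+|\eta|^2)/2},
\end{split}\end{equation*}
where $\tan\theta=|w|/v$. We have $(|\zeta|^2+|\eta|^2)/2=m^2+(v^2+q^2)/4$. The substitution $w=vu$ gives
\begin{equation}\label{kformula}
k=v^\gamma e^{-(v^2+q^2)/4}\Big(\int_{\R^2}e^{-|vu+me_1|^2}B_0(|u|)\,du-c_0e^{-m^2}\Big),
\end{equation}
where
\[
B_0(\tan\theta)=\frac{\beta(\theta)+\beta(\frac\pi2-\theta)}{\pi^{3/2}\sin\theta\cos^\gamma\theta},\qquad 0\le B_0(t)\le C(1+t)^{\gamma-1}.
\]
Let $a=\min\{b+\gamma,2\}$. As $b>1$, the function $(1+|u|)^{\gamma-1}$ lies in the Lebesgue space conjugate to $L^{2/a}(\R^2)$. H\"older's inequality yields
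\[
\int_{\R^2}e^{-|vu+me_1|^2/2}B_0(|u|)\,du\le Cv^{-a},
\]
and the bound for $|k|$ follows. Differentiating \eqref{kformula} does not touch $B_0$. We have
\[
|\nabla v|\le C,\qquad |\nabla q|+|\nabla m|\le C\frac{|\zeta|+v}{v},\qquad |u|\le\frac{|vu+me_1|+|\zeta|}{v}.
\]
Under $\nabla_\zeta+\nabla_\eta$, the variable $v$ is constant and $q,m$ have bounded derivatives. Polynomial factors in $v$, $q$, and $|vu+me_1|$ are absorbed by the Gaussians, and \eqref{kbound} follows. Finally,
\[
\int_{\R^2}B_0(|u|)\,du=2\pi^{-1/2}\int_0^{\pi/2}\frac{\beta(\theta)+\beta(\frac\pi2-\theta)}{\cos^{3+\gamma}\theta}\,d\theta\ge2c_0 .
\]
Restricting the integral in \eqref{kformula} to a large disc and taking $v$ small gives \eqref{klower}.
\end{proof}

Since $q=v+2\zeta\cdot(\eta-\zeta)/v$, we have, as in \cite{Caf},
\begin{equation}\label{sphere}
\int_{|\eta-\zeta|=v}e^{-q^2/8}\,dS(\eta)\le\frac{Cv^2}{1+|\zeta|}.
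\end{equation}
For $0<\varrho\le1$ write $k=k_0+k_1$ with $k_0=k\,\chi(v/\varrho)$, where the smooth cutoff $\chi$ equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For admissible $\kappa$, choose $b=3-\kappa$ if $\kappa<1$, and $b<2$ if $\kappa=1$. Then \eqref{kbound} and \eqref{sphere} give
\begin{equation}\label{split}
\int|k_0|\,d\eta\le C\varrho^\kappa,\qquad \int(1+v)\big(|k_1|+|\nabla_{\zeta,\eta}k_1|\big)d\eta\le C\varrho^{\kappa-1}.
\end{equation}
Consequently,
\begin{equation}\label{kcons}
\|k(\zeta,\cdot)\|_{(\kappa)}\le C(1+|\zeta|),\qquad |h(x,\zeta)-h(x,\xi)|\le C\|f\|_\infty\min\{1,|\zeta-\xi|\}^\kappa ,
\end{equation}
where the second inequality uses $\varrho=\min\{1,|\zeta-\xi|\}$.

\begin{proof}[Proof of Lemma \ref{mix}]
Write
\[
\av{Sh}(x)=\int_0^\infty\int_{\{\tau(x,\eta)>s\}}\psi(\eta)e^{-\nu(\eta)s}h(x-s\eta,\eta)\,d\eta\,ds .
\]
In the corresponding formula for $x'$, call the velocity $\eta'$ and substitute, for each fixed $s$,
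\begin{equation}\label{aim}
\eta'=\eta+\frac{x'-x}{s},\qquad\text{so that}\qquad (x'-t\eta')-(x-t\eta)=\Big(1-\frac ts\Big)(x'-x).
\end{equation}
The two trajectories meet at time $s$, at the point $z=x-s\eta$.

Where both $\tau(x,\eta)$ and $\tau(x',\eta')$ exceed $s$, \eqref{damp} and the Lipschitz continuity of $\nu$ show that the integrands differ by at most
\begin{equation}\label{common}
Ce^{-\nu_0s}\Big(\|h\|_\infty|\psi(\eta)-\psi(\eta')|+\delta\|h\|_\infty|\psi(\eta)|+|\psi(\eta)|\,|h(z,\eta)-h(z,\eta')|\Big).
\end{equation}
By \eqref{interp}, $\int|\psi(\eta)-\psi(\eta')|d\eta\le C\|\psi\|_{(\kappa)}\min\{1,\delta/s\}^\kappa$. Together with \eqref{kcons}, this bounds the integral of \eqref{common} by $C\|f\|_\infty\|\psi\|_{(\kappa)}\omega_\kappa(\delta)$.

If $\tau(x',\eta')\le s<\tau(x,\eta)$, then \eqref{aim} at $t=\tau(x',\eta')$ shows that $\tau_\delta(x,\eta)\le s$. Moreover,
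\[
\int_{\tau_\delta}^{\tau}e^{-\nu_0s}ds\le C\Lambda_\delta .
\]
This is clear if $\Lambda_\delta\ge\frac12$, and otherwise the integral is at most $\Lambda_\delta\tau e^{-\nu_0\tau/2}$. Hence this region contributes at most $C\|h\|_\infty\int|\psi|\Lambda_\delta(x,\eta)d\eta$. The remaining region is symmetric.
\end{proof}

\section{Properties of a H\"older domain}\label{secgeo}

The estimates use the regularity of $\partial\Omega$ only through the following property. There are unit vectors $n_1,\dots,n_N$ and constants $A,a_0>0$ such that every $z\in\Omega$ has an index $i$ with
\begin{equation}\label{push}
z-an_i\notin\Omega\qquad\text{whenever }A\,d(z)^\alpha\le a\le a_0 .
\end{equation}
To see this, cover $\partial\Omega$ by the inner halves of finitely many coordinate cylinders, with upward directions $n_i$. If $d(z)$ is small, take a cylinder whose inner half contains a boundary point nearest to $z$. The height of $z$ above the graph is at most $d(z)+Cd(z)^\alpha$, which gives \eqref{push}. For the other points the range of $a$ is empty once $A$ is large.

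For $x\in\Omega$ and $s,\epsilon>0$, define the set of near misses
\[
E_\epsilon(s)=\big\{\eta:\ \tau(x,\eta)>s,\ \text{ and }\ d(x-t\eta)\le\epsilon\text{ for some }t\in[s/2,s]\big\}.
\]

\begin{lem}[Estimate for near misses]\label{miss}
If $0<\epsilon\le d(x)/2$, then
\begin{equation}\label{miss1}
\int_0^\infty\int_{E_\epsilon(s)}|\psi(\eta)|\,d\eta\,\frac{ds}s\le C\|\psi\|_*\frac{\epsilon^\alpha}{d(x)} .
\end{equation}
For every $\epsilon>0$,
\begin{equation}\label{miss2}
\int|\psi(\eta)|\Lambda_\epsilon(x,\eta)\,d\eta\le C\|\psi\|_*\frac{\epsilon^\alpha}{d(x)} .
\end{equation}
\end{lem}

\begin{proof}
Fix $s$. The set $V=\{\eta:\tau(x,\eta)>s\}$ is open and lies in the ball $\{|\eta|\le R/s\}$. Let
\[
V_i=\big\{\eta\in V:\ \eta+un_i\notin V\ \text{ whenever }\ 2A\epsilon^\alpha/s\le u\le a_0/s\big\}.
\]
If $\eta\in E_\epsilon(s)$, apply \eqref{push} to the point $z=x-t\eta$ in the definition of that set. Since $x-t(\eta+un_i)=z-tun_i$ and $s/2\le t\le s$, we find that $\eta\in V_i$ for some $i$.

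On a line parallel to $n_i$, two points of $V_i$ at distance at most $a_0/s$ are at distance less than $2A\epsilon^\alpha/s$. The part of the line inside the ball is covered by at most $2R/a_0+1$ intervals of length $a_0/s$. Hence the line meets $V_i$ in a set of length at most $C\epsilon^\alpha/s$. If $\Psi\in W^{1,1}(\R^3)$, then on almost every such line $\sup|\Psi|$ is at most the integral of $|\nabla\Psi|$. Fubini's theorem gives
\[
\int_{E_\epsilon(s)}|\Psi|\,d\eta\le\sum_i\int_{V_i}|\Psi|\,d\eta\le\frac{C\epsilon^\alpha}{s}\int|\nabla\Psi|\,d\eta .
\]
On $E_\epsilon(s)$ we have $s|\eta|\ge d(x)-\epsilon\ge d(x)/2$. With $\chi$ as in Section \ref{secmix}, take $\Psi=\psi\cdot\big(1-\chi(2s|\eta|/d(x))\big)$. Then
\[
\int_{E_\epsilon(s)}|\psi|\,d\eta\le\frac{C\epsilon^\alpha}{s}\int_{\{4s|\eta|\ge d(x)\}}\Big(|\nabla\psi|+\frac{|\psi|}{|\eta|}\Big)d\eta .
\]
The integral of $s^{-2}$ over $\{4s|\eta|\ge d(x)\}$ is $4|\eta|/d(x)$, so \eqref{miss1} follows.

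If $\epsilon>d(x)/2$, then $\epsilon^\alpha/d(x)$ is bounded below and \eqref{miss2} is trivial. Otherwise, notice that $\eta\in E_\epsilon(s)$ for $\tau_\epsilon\le s<\min\{\tau,2\tau_\epsilon\}$. The integral of $ds/s$ over this interval is $\log\min\{\tau/\tau_\epsilon,2\}\ge\Lambda_\epsilon/2$. Thus \eqref{miss1} implies \eqref{miss2}.
\end{proof}

Combining Lemmas \ref{mix} and \ref{miss} with \eqref{interp}, we obtain, for $\delta=|x-x'|\le1$ and $d=\min\{d(x),d(x')\}$,
\begin{equation}\label{volume}
|\av{Sh}(x)-\av{Sh}(x')|\le\|\psi\|_{(\kappa)}\Big(C\|h\|_\infty\min\Big\{1,\frac{\delta^\alpha}d\Big\}^\kappa+C'\|f\|_\infty\,\omega_\kappa(\delta)\Big).
\end{equation}
The constant $C'$ depends on $\Omega$ only through an upper bound for $R$. We close the section with the facts about $d_*$ stated in the introduction.

\begin{prop}\label{dprop}
If $\Omega$ is convex, then $d_*(x,\zeta)=d(x)$. If $\Omega$ is Lipschitz, then $d_*(x,\zeta)>0$ for every $x\in\Omega$ and almost every $\zeta$. If $\Omega$ is $C^1$, then $d_*$ has a positive lower bound near each $(x,\zeta)$ whose backward trajectory meets $\partial\Omega$ transversally.
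\end{prop}

\begin{proof}
In a convex domain $d$ is concave and vanishes at $x-\tau\zeta$; compare \cite[Proposition 3.2]{Chen}. In a Lipschitz domain, suppose that the trajectory ends transversally at a point where the graph is differentiable. Then $d(x-s\zeta)\ge c(\tau-s)$ for $s$ near $\tau$, and the earlier part of the trajectory is compact in $\Omega$. So $d_*>0$. The radial projection of $\partial\Omega$ from $x$ to the sphere is Lipschitz, so the other directions form a null set, by Rademacher's theorem and the area formula. In a $C^1$ domain, the implicit function theorem makes the same argument locally uniform.
\end{proof}

\section{Regularity carried from the boundary}\label{secbdry}

We begin with data that vary on a single scale $r$. As before, $\delta=|x-x'|$ and $d=\min\{d(x),d(x')\}$.

\begin{lem}\label{onescale}
Let $0<r\le\frac14$. Suppose that $|g|\le1$ and that $g$ has Lipschitz constant at most $1/r$ on $\R^6$. Then
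\[
|\av{Jg}(x)-\av{Jg}(x')|\le C\|\psi\|_*\Big(\frac{\delta}{rd}+\frac{\delta^\alpha}{r^{1-\alpha}d}\Big).
\]
\end{lem}

\begin{proof}
We may assume $0<\delta\le d/4$ and, by density, $\psi\in C^1_c$. Choose a smooth $\phi$ supported in $[1,1+r]$ with
\[
0\le\phi\le C/r,\qquad |\phi'|\le C/r^2,\qquad \int\phi(c)\,\frac{dc}c=1 .
\]
Then $\int_0^\infty\phi(\tau/s)\,ds/s=1$ for every $\tau\in(0,\infty)$. With $\eta'$ as in \eqref{aim}, put
\begin{align*}
\theta&=\tau(x,\eta)/s,& G(c)&=\phi(c)e^{-\nu(\eta)cs}g(x-cs\eta,\eta),\\
\theta'&=\tau(x',\eta')/s,& \tilde G(c)&=\phi(c)e^{-\nu(\eta')cs}g(x'-cs\eta',\eta').
\end{align*}
We obtain
\[
\av{Jg}(x)-\av{Jg}(x')=\int_0^\infty\int_{\R^3}\big[\psi(\eta)G(\theta)-\psi(\eta')\tilde G(\theta')\big]\,d\eta\,\frac{ds}s .
\]
By symmetry, it suffices to consider the region $\theta'\le\theta$. There we bound the absolute value of the integrand by $A_1+A_2$, where
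\[
A_1=|\psi(\eta)G(\theta')-\psi(\eta')\tilde G(\theta')|,\qquad A_2=|\psi(\eta)|\,|G(\theta)-G(\theta')| .
\]

The term $A_1$ vanishes unless $\theta'\in[1,1+r]$. In that case $s|\eta'|\ge d/\theta'$, so that $|\eta-\eta'|=\delta/s\le2\delta|\eta'|/d\le|\eta'|/2$. Let $e=(x-x')/\delta$. By \eqref{aim} and the Lipschitz bounds on $g$ and $\nu$,
\[
A_1\le\phi(\theta')\Big(\int_0^{2\delta|\eta'|/d}|\nabla\psi(\eta'+ue)|\,du+\frac{C\delta}{rd}(1+|\eta'|)|\psi(\eta')|\Big).
\]
Integrate first in $s$ with $\eta'$ fixed, which removes $\phi(\theta')$. In the first term substitute $w=\eta'+ue$, and note that $u\le4\delta|w|/d$. The contribution of $A_1$ is then at most $C\|\psi\|_*\delta/(rd)$.

The term $A_2$ vanishes unless $\theta\ge1$. In that case $s|\eta|\le R$, and therefore $|G'(c)|\le C/r^2$. Since $x'-\theta's\eta'\in\partial\Omega$, \eqref{aim} gives
\begin{equation}\label{close}
d(x-\theta's\eta)\le|1-\theta'|\,\delta .
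\end{equation}
We distinguish two cases. Suppose first that $\theta'\ge1-r$. If $c\in[1,1+r]$ and $\theta'<c<\theta$, then $\tau(x,\eta)>cs$ and $cs/2\le\theta's\le cs$. By \eqref{close}, $\eta\in E_{r\delta}(cs)$. Thus
\[
A_2\le\frac C{r^2}|\psi(\eta)|\int_1^{1+r}\mathbf 1_{E_{r\delta}(cs)}(\eta)\,dc .
\]
The measure $ds/s$ is invariant under dilation. By \eqref{miss1}, this case contributes at most $C\|\psi\|_*(r\delta)^\alpha/(rd)$.

Suppose next that $\theta'<1-r$. Then $A_2\le|\psi(\eta)|\phi(\theta)$. Choose $t=2^jr<1$, $j\ge0$, with $t\le1-\theta'<2t$. By \eqref{close} and $s\le\tau(x,\eta)$,
\[
\tau_{2t\delta}(x,\eta)\le\theta's\le(1-t)\tau(x,\eta),\qquad\text{that is,}\qquad\Lambda_{2t\delta}(x,\eta)\ge t .
\]
Hence $A_2\le|\psi(\eta)|\phi(\theta)\sum_tt^{-1}\Lambda_{2t\delta}(x,\eta)$, where the sum runs over all $t=2^jr<1$ with $j\ge0$. Integrating in $s$ and using \eqref{miss2}, we bound this case by $C\|\psi\|_*\delta^\alpha d^{-1}\sum_tt^{\alpha-1}$. The last sum is at most $Cr^{\alpha-1}$ if $\alpha<1$, and at most $C\log(1/r)\le C/r$ if $\alpha=1$.
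\end{proof}

From now on in this section we normalize $\|f\|_\infty+\|g\|_{C^\sigma}\le1$.

\begin{prop}\label{momprop}
Assume \eqref{range}. Let $\lambda=\mu/\alpha$ and $\lambda<\kappa<\min\{1,3+\gamma\}$. Then
\[
|\av f(x)-\av f(x')|\le C\|\psi\|_{(\kappa)}\,\delta^\mu d^{-\lambda}.
\]
\end{prop}

\begin{proof}
As $d\le R$, we may assume $\delta\le1$. The term $SK(f)$ is covered by \eqref{volume}. Let $r_j=2^{-j-2}$. Mollifying $g$ at these scales and taking differences, we write $g=\sum_{j\ge0}g_j$, with $|g_j|\le Cr_j^\sigma$ and $|\nabla g_j|\le Cr_j^{\sigma-1}$. Lemma \ref{onescale} and \eqref{interp} bound the difference of $\av{Jg}$ by
\[
C\|\psi\|_{(\kappa)}\sum_jr_j^\sigma\Big(\min\Big\{1,\frac{\delta}{r_jd}\Big\}^\kappa+\min\Big\{1,\frac{\delta^\alpha}{r_j^{1-\alpha}d}\Big\}^\kappa\Big).
\]
For a decreasing geometric sequence $t_j$, and for $0<a<\kappa$ and $y>0$, we have
\[
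\sum_jt_j^a\min\{1,y/t_j\}^\kappa\le Cy^a .
\]
Take $t_j=r_j$ and $a=\mu\le\sigma$. The first sum is then at most $C(\delta/d)^\mu\le C\delta^\mu d^{-\lambda}$. If $\alpha=1$, the two sums agree. If $\alpha<1$, take $t_j=r_j^{1-\alpha}$ and $a=\lambda$. The last condition in \eqref{range} says that $r_j^\sigma\le t_j^\lambda$, so the second sum is at most $C(\delta^\alpha/d)^\lambda=C\delta^\mu d^{-\lambda}$.
\end{proof}

This proves \eqref{moments}. To return from moments to $f$, we need an estimate for the damped transport equation. Let $\Delta=|x-y|+|\zeta-\xi|$, and let $d_0$ be as in Theorem \ref{main}.

\begin{lem}\label{transport}
Let $0<\mu\le\lambda<1$ and $\mu\le\sigma$. Then
\[
|Jg(x,\zeta)-Jg(y,\xi)|\le C(\Delta/d_0)^\mu .
\]
Suppose that $h$ is any function with $|h|\le1$ that satisfies, for all arguments,
\begin{equation}\label{hhyp}
|h(x,\zeta)-h(y,\xi)|\le(1+|\zeta|)\,\Delta^\mu\min\{d(x),d(y)\}^{-\lambda}.
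\end{equation}
Then $|Sh(x,\zeta)-Sh(y,\xi)|\le C\Delta^\mu d_0^{-\lambda}$.
\end{lem}

\begin{proof}
We may assume $\Delta\le d_0$ and $\tau:=\tau(x,\zeta)\le\tau':=\tau(y,\xi)$. Put $X(s)=x-s\zeta$ and $Y(s)=y-s\xi$. For $s<\tau$, we have $|X(s)-Y(s)|\le(1+s)\Delta$, and both points are at distance at least $d_0(1-s/\tau)$ from $\partial\Omega$, by \eqref{dstar}. Using \eqref{damp}, we see that the two integrals over $[0,\tau]$ in $Sh$ differ by at most
\[
C\Delta+C(1+|\zeta|)\Delta^\mu d_0^{-\lambda}\int_0^\tau(1+s)e^{-\nu_0s}\Big(1-\frac s\tau\Big)^{-\lambda}ds\le C\Delta^\mu d_0^{-\lambda}.
\]
Indeed, splitting at $\tau/2$ bounds the last integral by $C\min\{1,\tau\}\le C/(1+|\zeta|)$. If $\tau=\infty$, there is nothing more to prove. Otherwise
\[
|e^{-\nu(\zeta)\tau}g(X(\tau),\zeta)-e^{-\nu(\xi)\tau}g(Y(\tau),\xi)|\le C\Delta^\mu ,
\]
and it remains to bound the three quantities
\[
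\int_\tau^{\tau'}e^{-\nu(\xi)s}ds,\qquad e^{-\nu(\xi)\tau}-e^{-\nu(\xi)\tau'},\qquad e^{-\nu(\xi)\tau'}|g(Y(\tau),\xi)-g(Y(\tau'),\xi)| ,
\]
the last being zero if $\tau'=\infty$. Let $t=1-\tau/\tau'$. Each quantity is at most $C(1+\tau)e^{-\nu_0\tau}t^\mu$. For $t\ge\frac12$ this follows from \eqref{damp}. For $t<\frac12$ we also use
\[
\tau'-\tau\le2t\tau,\qquad |\xi|(\tau'-\tau)\le tR,\qquad \nu(\xi)\le C(1+|\xi|).
\]
Finally, $X(\tau)\in\partial\Omega$, so \eqref{dstar} gives $d_0t\le d(Y(\tau))\le(1+\tau)\Delta$. The three quantities are therefore at most $C(\Delta/d_0)^\mu\le C\Delta^\mu d_0^{-\lambda}$.
\end{proof}

Under \eqref{range}, Proposition \ref{momprop} with $\psi=k(\zeta,\cdot)$ and \eqref{kcons} show that a constant multiple of $K(f)$ satisfies \eqref{hhyp} with $\lambda=\mu/\alpha$. Hence \eqref{holder} follows from \eqref{inteq} and Lemma \ref{transport}. Only the convex case is left.

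\begin{prop}
If $\Omega$ is convex and $\sigma<1$, then \eqref{holder} and \eqref{moments} hold with $\alpha=1$ and $\mu=\sigma$, for every $\gamma\in(-3,1]$.
\end{prop}

\begin{proof}
Here $d_*=d$, so \eqref{holder} implies \eqref{moments}. Fix an admissible $\kappa<1$, and write $t=\Delta/d_0$ and $h=K(f)$. Suppose that $|f(x,\zeta)-f(y,\xi)|\le Ct^\mu$ for all arguments and some $\mu\in[0,\sigma)$, as is true for $\mu=0$. We prove the same bound with $\mu'=\min\{\sigma,\mu+\kappa(1-\sigma)\}$. Finitely many steps then reach $\sigma$.

By Lemma \ref{transport}, it suffices to bound the difference of $h$ by $C(1+|\zeta|)t^{\mu'}$. We may vary one variable at a time and assume $0<t\le\frac12$. Split $K=K_0+K_1$ as in \eqref{split}, with $\varrho=t^{1-\mu}$. Then
\[
\varrho^\kappa t^\mu=\varrho^{\kappa-1}t=t^{\mu+\kappa(1-\mu)}\le\frac{Ct^{\mu'}}{\log(1/t)} .
\]

First let $x=y$. We have $K_0(f)(x,\zeta)=\int k_0(\zeta,\zeta+w)f(x,\zeta+w)\,dw$. By the bound on $(\nabla_\zeta+\nabla_\eta)k$ in \eqref{kbound} and the hypothesis on $f$, this changes by at most $C\varrho^\kappa t^\mu$. By \eqref{split}, $K_1(f)$ changes by at most $C\varrho^{\kappa-1}t$. Hence
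\begin{equation}\label{hvel}
|h(z,\zeta)-h(z,\xi)|\le C\big(|\zeta-\xi|/d(z)\big)^{\mu'}\qquad\text{for all }z,\zeta,\xi .
\end{equation}

Now let $\zeta=\xi$ and $\delta=|x-y|$, and write $h=K_0(f)+K_1(Jg)+K_1(Sh)$. The first two terms change by at most $C\varrho^\kappa t^\mu+Ct^\sigma$. For the third, repeat the proof of Lemma \ref{mix} with $x'=y$ and $\psi=k_1(\zeta,\cdot)$. By convexity, each of the conditions $\tau(x,\eta)>s$ and $\tau(y,\eta')>s$ is equivalent to $z\in\Omega$, so only \eqref{common} occurs. Its first two terms contribute at most
\[
C\|\psi\|_*\,t\log(1/t)\le C(1+|\zeta|)\varrho^{\kappa-1}t\log(1/t).
\]
By \eqref{hvel} and $d(z)\ge d(x)(1-s/\tau)$, its last term contributes at most
\[
Ct^{\mu'}\int|\psi(\eta)|\int_0^{\tau}e^{-\nu_0s}s^{-\mu'}\Big(1-\frac s\tau\Big)^{-\mu'}ds\,d\eta\le Ct^{\mu'} ,
\]
where $\tau=\tau(x,\eta)$. This completes the step.
\end{proof}

\section{From integrability to boundedness}\label{secint}

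The next proposition completes the proof of Theorem \ref{main}. It uses the double iteration of Vidav \cite{Vidav} and Guo \cite{Guo}, together with a convolution estimate in space as in \cite{Chen}.

\begin{prop}
Let $g$ be a bounded Borel function, and let $f\in L^p$, $1\le p\le\infty$, satisfy \eqref{inteq} almost everywhere. Then $\|f\|_{L^\infty}\le C(\|g\|_\infty+\|f\|_{L^p})$, and $f$ has a Borel representative with the same kind of bound that satisfies \eqref{inteq} everywhere.
\end{prop}

\begin{proof}
The operator $S$ is bounded on every $L^q$, uniformly in $q\in[1,\infty]$, by \eqref{damp} and Minkowski's inequality. So is $K$, by symmetry, \eqref{kbound}, \eqref{sphere}, and Schur's test. Let $K^{(n)}$ have the bounded kernel obtained by restricting $k$ to $\{|\zeta|,|\eta|\le n,\ |\zeta-\eta|\ge1/n\}$. The same estimates show that $K^{(n)}\to K$ in operator norm, uniformly in $q$. Fix $n$ so large that
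\[
(SK)^2=T_1+T_2,\qquad T_1=(SK^{(n)})^2,\qquad \|T_2\|_{L^q\to L^q}\le\tfrac12\quad\text{for all }q .
\]
Iterating \eqref{inteq} once and summing the Neumann series, we get
\begin{equation}\label{neumann}
f=\sum_{j\ge0}T_2^j\,(Jg+SKJg+T_1f).
\end{equation}
Given $u$, let $U(y)=\int_{|\eta|\le n}|u(y,\eta)|d\eta$. The function $K^{(n)}SK^{(n)}u$ vanishes for $|\zeta|>n$, and polar coordinates give
\[
|K^{(n)}SK^{(n)}u(x,\zeta)|\le C\int_{|\eta|\le n}\int_0^{\tau(x,\eta)}U(x-s\eta)\,ds\,d\eta\le C\int_\Omega\frac{U(y)}{|x-y|^2}\,dy .
\]
Since $|x|^{-2}\in L^{4/3}_{\rm loc}$, Young's inequality shows that $T_1$ is bounded from $L^{q_1}$ to $L^{q_2}$ when $0\le1/q_1-1/q_2\le\frac14$. By \eqref{neumann}, a bound for $f$ in $L^{q_1}+L^\infty$ then gives one in $L^{q_2}+L^\infty$. Four steps lead to $L^\infty$.

Take a Borel representative $f_0$ with $|f_0|\le\|f\|_{L^\infty}$, and define $f_{j+1}=Jg+SK(f_j)$ pointwise. All the $f_j$ equal $f$ almost everywhere, so $K(f_1)(y,\cdot)=K(f_0)(y,\cdot)$ for almost every $y$. A null subset of $\Omega$ meets almost every ray from a given point in a null set. Hence $f_2(x,\cdot)=f_1(x,\cdot)$ almost everywhere, for every $x$. It follows that $K(f_2)=K(f_1)$ everywhere, and $f_2$ is the required representative.
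\end{proof}

\section{Optimality of the exponents}\label{secsharp}

By \eqref{kbound}, $\sup_\zeta\int_Z|k|\,d\eta\to0$ as the measure of $Z$ tends to zero. Since $|Su|\le C\min\{1,R/|\zeta|\}\|u\|_\infty$, the operator $KS$ has norm at most $\frac12$ on bounded functions when $R$ is small. For such domains,
\[
h=\sum_{j\ge0}(KS)^jKJg,\qquad f=Jg+Sh
\]
defines a solution, linear in $g$, with $h=K(f)$, $\|h\|_\infty\le2\|KJg\|_\infty$, and $\|f\|_\infty\le C\|g\|_\infty$. In particular:
\begin{equation}\label{small}
\parbox{0.8\textwidth}{if $|g|\le1$ and $g$ vanishes outside a set of velocities of small measure, then $\|h\|_\infty$ is small.}
\end{equation}
We describe each domain at unit scale and shrink it by a small factor $l$. Until the last example, $l$ is fixed and suppressed. In the examples for (i) and (ii), the points compared lie in the closure of an open set on which $d_*$ is bounded below. By Theorem \ref{main}, no change of $f$ on a null set can remove the failure.

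\subsection{The ball}\label{ball}
Let $g=g(\zeta)$ be smooth, with $0\le g\le g(0)=1$ and with support so small that $|Sh|\le e^{-\nu(0)}/4$; this is possible by \eqref{small}. Let $\zeta$ be the vector from the nearest boundary point to $x$. Then $\tau(x,\zeta)=1$ and $|\zeta|=d(x)$, and
\[
\liminf_{d(x)\to0}|f(x,\zeta)-f(x,0)|\ge e^{-\nu(0)}/2 .
\]
This proves (iii). Since $f$ is not constant, it also excludes every $\mu>1$.

Next let $\sigma<\min\{1,3+\gamma\}$ and $g=\min\{1,||\zeta|-1|^\sigma\}$. For a unit vector $e$, for $\tau=\tau(x,e)$, and for $\rho$ near $1$,
\[
f(x,\rho e)=|\rho-1|^\sigma e^{-\nu(\rho e)\tau/\rho}+\frac1\rho\int_0^\tau e^{-\nu(\rho e)t/\rho}h(x-te,\rho e)\,dt .
\]
By \eqref{kcons}, the last term is H\"older continuous in $\rho$ of some order $\kappa>\sigma$. So \eqref{holder} fails for every $\mu>\sigma$.

\subsection{A ridge with grooves}\label{ridge}
In this example and the next, $\gamma\ge-2$ and $\alpha<1$. We examine $\nu(0)f(x,0)=\av{Jg}(x)+\av{Sh}(x)$, where $\psi=k(0,\cdot)$. This function is radial, so $\int|\psi|\Lambda_\delta\,d\eta$ is a fixed multiple of $\int e^{-|\eta|^2}\Lambda_\delta\,d\eta$. Fix $\kappa\in(\alpha,1)$. For $x,x'$ near a given interior point, Lemmas \ref{mix} and \ref{miss} give
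\begin{equation}\label{error}
|\av{Sh}(x)-\av{Sh}(x')|\le C\|h\|_\infty\delta^\alpha+C\|g\|_\infty\delta^\kappa .
\end{equation}
We take $g(X,\eta)=G(X,-\eta/|\eta|)\,a(|\eta|)$, where $a\in C_c^\infty(0,v_0)$, $0\le a\le1$, and $a\not\equiv0$. By \eqref{klower},
\begin{equation}\label{view}
\av{Jg}(x)=\int_{S^2}G(X(e),e)\,w(|X(e)-x|)\,de .
\end{equation}
Here $w$ is a fixed smooth positive function, and $X(e)$ is the first boundary point on the ray from $x$ in the direction $e$.

Let $W(u)=c_\alpha\sum_{j\ge0}2^{-j\alpha}(1+\cos(2\pi2^ju))$, with $c_\alpha>0$ chosen so that $0\le W\le\frac12$. This Weierstrass function is H\"older continuous of order $\alpha$. Take a smooth $0\le\chi_0\le1$, supported in $(-4,4)\times(\frac12,\frac52)$ and equal to $1$ on $[-3,3]\times[1,2]$. Define
\begin{gather*}
\varphi(X_1,X_2)=\chi_0(X_1,X_2)\big(1+X_2W(X_1/X_2)\big)-1,\\
\Omega=\{|X_1|<5,\ |X_2|<3,\ \varphi<X_3<5\}.
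\end{gather*}
This is a $C^{0,\alpha}$ domain whose floor carries a ridge, with grooves that point at the origin.

Write directions as $e\parallel(u,1,z)$, with $|u|<1$ and $-\frac14<z<1$. Let $G=G_1(X_2)G_2(u,z)$, with smooth factors valued in $[0,1]$. We take $G_1=0$ on $(-\infty,\frac52]$ and $G_1(3)=1$. We take $G_2=1$ near the curve $\{z=W(u),\ |u|\le\frac12\}$, with compact support of small area.

Let $B(s)$ be the value of \eqref{view} at $x_s=se_1$, $0\le s\le1$. Only the rays that clear the ridge contribute. They end on $\{X_2=3\}$, and their length does not depend on $s$. For $s=0$, a ray clears the ridge exactly when $z>W(u)$. For $s>0$, it can do so only if $z>W(u+s)$ and $z>W(u+s/2)$, as we see at $X_2=1$ and $X_2=2$. Let $\Theta(u,z)\,du\,dz$ be the smooth weight that \eqref{view} assigns to these rays. A translation in $u$ shows that $\iint_{z>W(u+s)}\Theta=B(0)+O(s)$. Hence, for small $s$,
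\[
B(0)-B(s)\ge c\int_{-1/2}^{1/2}\big(W(u+s/2)-W(u+s)\big)_+du-O(s),
\]
with $c>0$ independent of $G_2$. For $s=2^{-j}$, the function in parentheses has mean zero, and its Fourier coefficient of index $2^j$ has modulus $c_\alpha s^\alpha$. The integral is therefore at least $c_\alpha s^\alpha/2$. By \eqref{small} and \eqref{error}, if the support of $G_2$ is small enough, then
\[
|f(x_s,0)-f(x_0,0)|\ge c's^\alpha\qquad\text{for }s=2^{-j}\text{ and large }j .
\]
So \eqref{holder} fails for every $\mu>\alpha$, with smooth data.

\subsection{A floor with radial grooves}\label{floor}
Suppose in addition that $\sigma<1-\alpha$. Let $(\rho,\vartheta)$ be polar coordinates in the $(X_1,X_2)$ plane. For $n\ge1$, put
\[
I_n=(1+2^{-n},1+2^{1-n}),\qquad N_n=2^{n^2},\qquad H_n=N_n^{-\alpha}.
\]
Choose $0\le\chi_n\le1$, supported in $I_n$ and equal to $1$ on its middle half, with $|\chi_n'|\le C2^n$. Define
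\[
\varphi=-\sum_nH_n\chi_n(\rho)|\sin N_n\vartheta|,\qquad \Omega=\{|X_1|<3,\ |X_2|<3,\ \varphi<X_3<2\}.
\]
The terms have disjoint supports, size $H_n$, and Lipschitz constant at most $CH_nN_n$. Hence $\Omega$ is of class $C^{0,\alpha}$. Let $g_n$ be the data corresponding to $G_n(X)=\chi_n(\rho)\max\{-X_3,0\}^\sigma$ on $\partial\Omega$, so that $|g_n|\le1$ and $\|g_n\|_{C^\sigma}\le C2^n$. Let $B_n(s)$ be the value of \eqref{view} at $x_s=(s,0,1)$, $0\le s\le1$.

Label a downward ray by the point $Y$ where it crosses $\{X_3=0\}$. For $|Y|\le2$, the measure $de$ is comparable to $dY$. At depth $z$ the horizontal position of the ray is $P(z)=Y+z(Y-(s,0))$.

If $s=0$, then $\vartheta$ is constant along the ray. For large $n$ and $|Y|$ in the middle quarter of $I_n$, the ray ends at depth $H_n|\sin N_n\vartheta|$. Thus
\[
B_n(0)\ge c2^{-n}H_n^\sigma .
\]
If $s>0$ and the ray ends at depth $z_1>0$, then $P(z)$ stays in one component of $\{\varphi<0\}$ for $0<z\le z_1$. So $1\le|P|\le2$, and $\vartheta$ varies by at most $\pi/N_n$. Since $d\vartheta/dz=sY_2/|P|^2$, we get $z_1\le4\pi/(N_ns|Y_2|)$. As $\sigma<1$,
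\[
B_n(s)\le C\int_{|Y|\le2}(N_ns|Y_2|)^{-\sigma}dY\le C(N_ns)^{-\sigma}.
\]
Take $s_n=4^{n/\sigma}N_n^{\alpha-1}$, so that $B_n(s_n)\le C4^{-n}H_n^\sigma$, and let $\mu_1=\alpha\sigma/(1-\alpha)<\alpha$. Then $B_n(0)-B_n(s_n)\ge s_n^{\mu_1+o(1)}$, while the error \eqref{error} is $O(s_n^\alpha)$. Since $2^n=s_n^{o(1)}$, the linear functionals $T_n:g\mapsto f(x_{s_n},0)-f(x_0,0)$ on $C^\sigma(\partial\Omega\times\R^3)$ satisfy $\|T_n\|\ge s_n^{\mu_1+o(1)}$. Apply the uniform boundedness principle to $nT_n/\|T_n\|$. It yields one $g\in C^\sigma$ with $|T_ng|\ge s_n^{\mu_1+o(1)}$ along a subsequence. For these data, \eqref{holder} fails for every $\mu>\alpha\sigma/(1-\alpha)$.

\subsection{An edge}\label{edge}
Let $\gamma\ne-2$ and $\kappa=\min\{1,3+\gamma\}$, which is admissible. We now keep track of $l$. Let $\Omega$ be $l$ times the Lipschitz domain
\[
\big((-5,5)\times(-3,3)\times(-5,5)\big)\setminus\big([-1,1]\times[1,2]\times[-1,0]\big).
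\]
Fix $\zeta=-e_2$, and compare the points $x=0$ and $y=-lse_3$ for $0<s<\frac12$. Both backward trajectories end on the front face of the obstacle, with $\tau=d_*=l$. Let
\[
g(X,\eta)=G(X_2/l)\,g_0(\eta),\qquad g_0(\eta)=a(\eta_1,\eta_2)\,\chi\big(|\eta_3|/(2\epsilon)\big),
\]
with smooth factors valued in $[0,1]$. Here $G=0$ on $(-\infty,2]$, $G(3)=1$, and $a=1$ near $(0,-1)$. The support of $a$ is fixed so that, for small $\epsilon$, $|\eta-\zeta|\le\min\{v_0,\frac14\}$ on the support of $g_0$. Since $Jg$ vanishes at $(x,\zeta)$ and $(y,\zeta)$,
\[
f(x,\zeta)-f(y,\zeta)=l\int_0^1e^{-\nu(\zeta)lt}\big[h(lte_2,\zeta)-h(lte_2-lse_3,\zeta)\big]dt .
\]

Write $h=KJg+KSh$. For $\eta$ in the support of $g_0$, the backward trajectory from $lte_2-lse_3$ passes over the obstacle exactly when $\eta_3/\eta_2>s/(1-t)$. It then reaches $\{X_2=3l\}$ at time $l(3-t)/|\eta_2|$. So $KJg$ contributes to the bracket the amount
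\[
\int_{\{0<\eta_3/\eta_2\le s/(1-t)\}}k(\zeta,\eta)g_0(\eta)e^{-\nu(\eta)l(3-t)/|\eta_2|}d\eta .
\]
By \eqref{klower}, this is nonnegative, and it is at least $c\,(s/(1-t))^\kappa$ when $s/(1-t)\le\epsilon$. To see the latter, integrate over the part $|\eta-\zeta|\le s/(1-t)$ of the wedge if $\gamma<-2$, and over the whole wedge if $\gamma>-2$. The constant $c$ is independent of $l$ and $\epsilon$. By \eqref{volume}, the contribution of $KSh$ is, in absolute value, at most
\[
C_l\|h\|_\infty\min\{1,s/(1-t)\}^\kappa+C'\omega_\kappa(ls),
\]
where $C_l$ is independent of $\epsilon$, and $C'$ is independent of both $l$ and $\epsilon$. Integrating in $t$ and adjusting the constants, we obtain, for all sufficiently small $s$,
\[
f(x,\zeta)-f(y,\zeta)\ge l\big(c-C'l^\kappa-C_l\|h\|_\infty\big)\,\omega_\kappa(s).
\]
Choose first $l$ and then, by \eqref{small}, $\epsilon$ so that the coefficient is positive. If $\gamma<-2$, then \eqref{holder} fails for every $\mu>3+\gamma$. If $\gamma>-2$, then $\omega_\kappa(s)=s\log(2/s)$, which proves (ii).

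It remains to collect the cases of (i). Suppose $\mu_*=\alpha\min\{1,3+\gamma\}$. We use \S\ref{ridge} if $\alpha<1$, \S\ref{edge} if $\alpha=1$ and $\gamma<-2$, and the first example of \S\ref{ball} if $\mu_*=1$. Otherwise, either $\mu_*=\sigma<\min\{1,3+\gamma\}$ or $\mu_*=\alpha\sigma/(1-\alpha)<\alpha$. These cases are covered by the second example of \S\ref{ball} and by \S\ref{floor}, respectively. This proves Theorem \ref{sharp}.

\begin{thebibliography}{99}
\bibitem{AL} G.~An and D.~Lee, \emph{Optimal $C^{1/2}$ regularity of the Boltzmann equation in non-convex domains}, arXiv:2507.07353.
\bibitem{BCM} N.~Banzal, J.~Cort\'es, and S.~Mart\'inez, \emph{Visibility in polygonal environments with holes: finding best spots for hiding and surveillance}, arXiv:2601.22405.
\bibitem{Caf} R.~E.~Caflisch, \emph{The Boltzmann equation with a soft potential. I}, Comm. Math. Phys. 74 (1980), 71--95.
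\bibitem{CK} H.~Chen and C.~Kim, \emph{Regularity of stationary Boltzmann equation in convex domains}, arXiv:2006.09279.
\bibitem{Chen} I-K.~Chen, \emph{Regularity of stationary solutions to the linearized Boltzmann equations}, arXiv:1604.03653.
\bibitem{CCHS} I-K.~Chen, P.-H.~Chuang, C.-H.~Hsia, and J.-K.~Su, \emph{A revisit of the velocity averaging lemma: on the regularity of stationary Boltzmann equation in a bounded convex domain}, arXiv:2011.00180.
\bibitem{CH} I-K.~Chen and C.-H.~Hsia, \emph{Singularity of macroscopic variables near boundary for gases with cutoff hard potential}, SIAM J. Math. Anal. 47 (2015), 4332--4349.
\bibitem{CHK1} I-K.~Chen, C.-H.~Hsia, and D.~Kawagoe, \emph{Regularity for diffuse reflection boundary problem to the stationary linearized Boltzmann equation in a convex domain}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 745--782.
\bibitem{CHK2} I-K.~Chen, C.-H.~Hsia, and D.~Kawagoe, \emph{On the existence and regularity of weakly nonlinear stationary Boltzmann equations: a Fredholm alternative approach}, arXiv:2501.02419.
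\bibitem{CHKS} I-K.~Chen, C.-H.~Hsia, D.~Kawagoe, and J.-K.~Su, \emph{Geometric effects on $W^{1,p}$ regularity of the stationary linearized Boltzmann equation}, arXiv:2311.12387.
\bibitem{EGKM} R.~Esposito, Y.~Guo, C.~Kim, and R.~Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013), 177--239.
\bibitem{Grad} H.~Grad, \emph{Asymptotic theory of the Boltzmann equation. II}, in Rarefied Gas Dynamics, Vol.~I, Academic Press, 1963, 26--59.
\bibitem{Guo} Y.~Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010), 713--809.
\bibitem{GKTT} Y.~Guo, C.~Kim, D.~Tonon, and A.~Trescases, \emph{BV-regularity of the Boltzmann equation in non-convex domains}, Arch. Ration. Mech. Anal. 220 (2016), 1045--1093.
\bibitem{Kim} C.~Kim, \emph{Formation and propagation of discontinuity for Boltzmann equation in non-convex domains}, Comm. Math. Phys. 308 (2011), 641--701.
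\bibitem{KL} C.~Kim and D.~Lee, \emph{H\"older regularity of the Boltzmann equation past an obstacle}, arXiv:2111.07558.
\bibitem{LY} T.-P.~Liu and S.-H.~Yu, \emph{The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation}, Comm. Pure Appl. Math. 57 (2004), 1543--1608.
\bibitem{Vidav} I.~Vidav, \emph{Spectra of perturbed semigroups with applications to transport theory}, J. Math. Anal. Appl. 30 (1970), 264--279.
\bibitem{WW} K.-C.~Wu and K.-H.~Wang, \emph{H\"older regularity of solutions of the steady Boltzmann equation with soft potentials}, arXiv:2409.12513.
\end{thebibliography}
\end{document}
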